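\documentclass{amsart}
\usepackage{amsmath, amssymb, amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\QZ}{\mathbf{Q}/\mathbf{Z}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\Lx}{\bar{L}^{\times}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A Short Proof of Weil-\'etale Duality over $p$-adic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

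\begin{abstract}
We give a short proof of Karpuk's duality theorem for finitely generated modules over the Weil group of a $p$-adic field. The cone of the duality map is shown to be both divisible and complete, and hence zero. Neither class field theory nor any duality theorem of Galois cohomology is assumed. The same method proves Karpuk's duality theorem for $\G_m$ on a curve, without the hypothesis that the curve has a rational point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}

Lichtenbaum showed in \cite{Lic05} that duality over a finite field takes an integral form when the Galois group is replaced by the Weil group: the dualizing group $\QZ$ gives way to $\Z$, one degree lower. The same happens over a $p$-adic field $K$. Write $W$ for its Weil group and $L$ for the completion of its maximal unramified extension. The top cohomology group of $\Lx$ is $H^1(W,\Lx)=\Z$. So if $M$ is a complex of discrete $W$-modules and $M^D=R\Hom(M,\Lx)$, cup-product defines a map
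$$
\psi(M):R\Gamma_W(M^D)\rightarrow R\Hom(R\Gamma_W(M),\Z[-1]).
$$
Our main purpose is to give a simple proof of the following result, which is Theorem 3.3.1 of Karpuk's article \cite{Kar11}.

\medskip
\noindent\textbf{Theorem \ref{main}.} The map $\psi(M)$ is an isomorphism for every bounded complex $M$ of $W$-modules whose cohomology is finitely generated over $\Z$.
\medskip

For Galois modules, Jiang \cite{Jia06} deduced this from Tate-Nakayama Duality. Karpuk proved the general case without class field theory, and recovered Tate-Nakayama Duality and the reciprocity isomorphism from it. For finite modules he appeals to the proof of Tate Local Duality in \cite{Ser02}. For lattices he works degree by degree. This requires a vanishing theorem for $H^3$, twisted forms of Lang's theorem, cohomological triviality and duality for the Tate cohomology of finite quotients of inertia, and a limit argument in degree $0$.

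Later work has added topology to the statement. Suzuki \cite[\S 10]{Suz20} proves a version for $1$-motives using the ind-rational pro-\'etale site. Artusa \cite{Art24, Art25} proves condensed versions for modules on which $W$ acts through a finite quotient, and for $1$-motives, taking Tate's duality theorems as input. For finite coefficients, Clausen \cite{Cla26} has recently given a proof which starts from the class formation.

Our proof has two steps. First, a Sylow argument reduces the finite case to the trivial module $\Z/\ell$, where it follows from the order of one $H^2$. Hence, for any $M$, the cone of $\psi(M)$ is uniquely divisible. Its vanishing can therefore be tested over a finite extension of $K$, and we may take $M$ to be an unramified lattice. Second, for such $M$, the map $\psi(M)$ agrees with Poincar\'e duality on the circle up to complexes killed by $R\Hom(\Q,-)$. A divisible group killed by this functor is zero. Beyond the elementary structure of local fields, we use only the two facts needed to define $\psi$: the Brauer groups of the finite extensions of $L$ vanish, and Frobenius minus one is surjective on the units of $L$. The vanishing of $H^3$ comes out as a corollary.

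The method also gives the second main result of \cite{Kar11}, Theorem 5.5.2, which is proved there under the assumption $X(K)\neq\emptyset$.

\medskip
\noindent\textbf{Theorem \ref{curve}.} For a smooth, projective, geometrically connected curve $X/K$, Deligne's symmetric pairing induces a map
$$
\lambda(X):R\Gamma_X(\G_m)\rightarrow R\Hom(R\Gamma_X(\G_m),\Z[-2])
$$
which is bijective on $H^0$ and $H^1$, and injective on $H^2$ and $H^3$. Neither complex has cohomology in any other degree.
\medskip

Here we keep the filtration of van Hamel \cite{vH04} which Karpuk uses. However, we need neither a comparison with Galois cohomology nor Tate's duality theorem for abelian varieties.

Several of our tools are borrowed. The computation of $H^i(W,\Lx)$ is Lichtenbaum's, as reported in \cite[\S 3.1]{Kar11}. Reduction to a Sylow subgroup is classical, and descent of a duality statement from a finite extension is also the strategy of \cite{Suz20}. The argument with $H^2$ in Proposition \ref{finite} comes from the characterization of Demushkin groups by Andozhskii \cite{And73} and Dummit and Labute \cite{DL83}; see \cite[Chapter III, \S 9]{NSW08}. Testing a complex modulo primes and against $\Q$ is standard in the theory of derived completion; compare \cite[Chapter VI]{BK72}. The count in Theorem \ref{abvar} goes back to Tate \cite{Tat57}.

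\subsection{Notation}

Let $k$ be the residue field of $K$, of order $q$. Fix a uniformizer $\pi$ of $K$, and let $v$ be the valuation of $\bar{L}$ with $v(\pi)=1$. Unit groups are written $U_K$ and $U_L$. The inertia group is $I=\Gal(\bar{L}/L)$, and $\w=W/I\simeq\Z$ is generated by the Frobenius $\sigma$, which acts on $\bar{k}$ by $x\mapsto x^q$. The open subgroups of index $d$ in $W$ are the Weil groups of the extensions of $K$ of degree $d$ inside $\bar{L}$.

All modules are discrete, and a \textit{lattice} is a module which is free of finite rank over $\Z$. We have $R\Gamma_W=R\Gamma_\w\circ R\Gamma_I$, and $R\Gamma_\w(N)$ is the complex $N\xrightarrow{\sigma-1}N$ in degrees $0$ and $1$. As $I$ is profinite, $H^i(I,N)$ is torsion for $i\geq 1$, and so $H^i(W,N)$ is torsion for $i\geq 2$. As $\Lx$ is divisible, $M^D=\Hom(M,\Lx)$ when $M$ is a single module, finitely generated over $\Z$.

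A map $f$ of complexes induces $f^i$ on $H^i$. Multiplication by $n$ on an abelian group $Y$ has kernel ${}_nY$ and cokernel $Y/n$. For a torsion group $T$ we put $T^*=\Hom(T,\QZ)=\Ext(T,\Z)$. Every object $C$ of the derived category $\mathcal{D}(\Z)$ is both the sum and the product of its shifted cohomology groups, and there are exact sequences
\begin{equation}\label{uct}
0\rightarrow \Ext(H^{1-i}(C),\Z)\rightarrow H^i(R\Hom(C,\Z))\rightarrow \Hom(H^{-i}(C),\Z)\rightarrow 0.
\end{equation}

\section{The Weil Group of the Residue Field}

\subsection{Complete Complexes}

We call an abelian group, or a complex $C$ of abelian groups, \textit{complete} if $R\Hom(\Q,C)=0$. Completeness is preserved by cones, products and direct summands. In particular, a complex is complete if and only if its cohomology groups are.

\begin{lemma}\label{complete}\leavevmode
\begin{itemize}
\item[(i)] Groups of finite exponent are complete, and so is the inverse limit of a sequence of surjections between such groups.
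\item[(ii)] If $T$ is a complex with torsion cohomology, then $R\Hom(T,\Z)$ is complete.
\item[(iii)] A complete group has no non-zero divisible subgroup, and no non-zero homomorphism to $\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $nY=0$, then $n$ acts on $R\Hom(\Q,Y)$ both invertibly and as zero. For limits, use the exact sequence $0\rightarrow\varprojlim Y_j\rightarrow\prod Y_j\rightarrow\prod Y_j\rightarrow 0$.

(ii) We have $R\Hom(\Q,R\Hom(T,\Z))=R\Hom(\Q\otimes T,\Z)=0$.

(iii) A non-zero divisible group receives a non-zero map from $\Q$. A group with a non-zero map to $\Z$ has $\Z$ as a direct summand, and $\Ext(\Q,\Z)\neq 0$.
\end{proof}

\subsection{Cohomology of Lattices and Units}

\begin{lemma}\label{circle}
Let $M$ be a lattice with an action of $\w$, and put $M^\vee=\Hom(M,\Z)$.
\begin{itemize}
\item[(i)] Cup-product gives an isomorphism $R\Gamma_\w(M^\vee)\rightarrow R\Hom(R\Gamma_\w(M),\Z[-1])$.
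\item[(ii)] The complex $R\Gamma_\w(M^\vee\otimes U_L)$ is complete.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is Poincar\'e duality on the circle. On the two-term complexes, cup-product sends $(m,f)$ to $f(m)$ in bidegree $(0,1)$ and to $(\sigma f)(m)$ in bidegree $(1,0)$. Both pairings of lattices are perfect.

(ii) As a $\w$-module, $U_L=\bar{k}^\times\times U_L^{(1)}$. The group $U_L^{(1)}=\varprojlim U_L^{(1)}/U_L^{(n)}$ is complete by Lemma \ref{complete}(i), so both terms of $R\Gamma_\w(M^\vee\otimes U_L^{(1)})$ are complete. On $M^\vee\otimes\bar{k}^\times$, the map $\sigma-1$ is induced by the endomorphism $q\sigma-1$ of $M^\vee$. The determinant of this endomorphism is $\pm1$ modulo $q$, hence non-zero, and by Cramer's rule it kills the cohomology of $R\Gamma_\w(M^\vee\otimes\bar{k}^\times)$.
\end{proof}

\section{The Weil Group of $K$}

\subsection{Cohomology of $\G_m$ and Change of Field}

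We quote two classical facts. The first is that $H^i(I,\Lx)=0$ for $i\geq 1$, because the finite extensions of $L$ have trivial Brauer group \cite[Chapter X, \S 7]{Ser79}. The second is that $\sigma-1:U_L\rightarrow U_L$ is surjective with kernel $U_K$ \cite[Chapter XIII, Proposition 15]{Ser79}.

Since $L^\times=\pi^\Z\times U_L$, it follows that $R\Gamma_W(\Lx)=R\Gamma_\w(L^\times)$ has cohomology $K^\times$ in degree $0$, $\Z$ in degree $1$, and nothing else. The isomorphism $t:H^1(W,\Lx)\rightarrow\Z$ sends a cocycle $c$ to $v(c(\varphi))$, where $\varphi\in W$ is any lift of $\sigma$. By (\ref{uct}) it comes from a unique map
$$
t:R\Gamma_W(\Lx)\rightarrow\Z[-1].
$$
The Kummer sequence now gives
\begin{equation}\label{kummer}
H^1(W,\mu_n)=K^\times/n,\qquad H^2(W,\mu_n)=\Z/n,\qquad H^i(W,\mu_n)=0\ \text{ for } i\geq 3.
\end{equation}

Let $b:M\otimes^LN\rightarrow\Lx$ be a pairing of bounded complexes of $W$-modules. Cup-product followed by $t$ defines
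$$
\psi_b:R\Gamma_W(N)\rightarrow R\Hom(R\Gamma_W(M),\Z[-1]).
$$
For the evaluation pairing, with $N=M^D$, this is $\psi(M)$. It is a morphism of exact functors of $M$. So if it is an isomorphism for two terms of an exact triangle, it is one for the third.

\begin{lemma}\label{transfer}
Let $K'/K$ be an extension of degree $d$, and let $\psi'_b$ be the map attached to $b$ over $K'$. Then multiplication by $d$ on $\ker\psi_b^i$ factors through $\ker(\psi'_b)^i$, and likewise for cokernels.
\end{lemma}

\begin{proof}
We use primes for objects attached to $K'$. By Shapiro's Lemma, $R\Gamma_{W'}(-)=R\Gamma_W(-\otimes\Lambda)$, where $\Lambda$ is the ring of functions $W/W'\rightarrow\Z$. Restriction and corestriction are induced by the unit $\Z\rightarrow\Lambda$ and the sum $\Lambda\rightarrow\Z$. Thus the projection formula and the identity $\cores\circ\res=d$ hold in $\mathcal{D}(\Z)$.

Let $e$ and $f$ be the ramification index and residue degree of $K'/K$. Then $v'=ev$, and $\varphi'$ lifts $\sigma^f$. So on $H^1(W,\Lx)$ we have
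$$
t'\circ\res=ef\cdot t=t\circ\cores\circ\res.
$$
In particular $\res$ is a non-zero map of infinite cyclic groups, and therefore $t'=t\circ\cores$. Write $\Delta(C)=R\Hom(C,\Z[-1])$. By the projection formula, the diagram
$$
\begin{CD}
R\Gamma_W(N) @>{\res}>> R\Gamma_{W'}(N) @>{\cores}>> R\Gamma_W(N)\\
@VV{\psi_b}V @VV{\psi'_b}V @VV{\psi_b}V\\
\Delta R\Gamma_W(M) @>{\Delta(\cores)}>> \Delta R\Gamma_{W'}(M) @>{\Delta(\res)}>> \Delta R\Gamma_W(M)
\end{CD}
$$
commutes. Each row composes to multiplication by $d$, and the lemma follows.
\end{proof}

\subsection{Duality for Finite Modules}

\begin{proposition}\label{finite}
If $M$ is a bounded complex with finite cohomology, then $\psi(M)$ is an isomorphism.
\end{proposition}

\begin{proof}
By d\'evissage we may take $M$ to be a finite module killed by a prime $\ell$. Consider the image of $W$ in $\Aut(M\oplus\mu_\ell)$. The preimage of one of its Sylow $\ell$-subgroups has index prime to $\ell$, and $\ell$ kills the kernel and cokernel of each $\psi(M)^i$. By Lemma \ref{transfer} we may replace $W$ by this preimage. Then $\mu_\ell$ is isomorphic to the trivial module $\F_\ell$, and $M$ is a successive extension of copies of $\F_\ell$. So we may assume $M=\F_\ell$ and $M^D=\mu_\ell\simeq\F_\ell$.

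The restriction of $t$ to $R\Gamma_W(\mu_\ell)$ is non-zero by the Kummer sequence, because $t$ is not divisible by $\ell$. By (\ref{uct}), it is given by an embedding $H^2(W,\mu_\ell)\rightarrow\QZ$. The functors $R\Hom(-,\Z[-1])$ and $R\Hom(-,\QZ[-2])$ agree on complexes with torsion cohomology. So we must show that the cup-products
$$
H^i(W,\F_\ell)\times H^{2-i}(W,\F_\ell)\rightarrow H^2(W,\F_\ell)\simeq\F_\ell
$$
are perfect. For $i\neq 1$ this is clear from (\ref{kummer}). As $H^1(W,\F_\ell)\simeq K^\times/\ell$ is finite, it remains to see that no non-zero character $\chi:W\rightarrow\F_\ell$ is orthogonal to all of $H^1(W,\F_\ell)$.

Let $W'=\ker\chi$, choose $g\in W$ with $\chi(g)=1$, and write
$$
R=\F_\ell[W/W']=\F_\ell[x]/(x^\ell),\qquad x=g-1.
$$
The module $E=R/x^2R$ is an extension of $\F_\ell$ by $\F_\ell$ with class $\chi$. By (\ref{kummer}), $H^3(W,-)$ vanishes on $\F_\ell$, and hence on $x^2R$. Thus $H^2(W,E)$ is a quotient of $H^2(W,R)=H^2(W',\F_\ell)$, which has order $\ell$ by (\ref{kummer}) applied to $W'$. On the other hand, the sequence
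$$
H^1(W,\F_\ell)\xrightarrow{\ \chi\cup\ }H^2(W,\F_\ell)\rightarrow H^2(W,E)\rightarrow H^2(W,\F_\ell)\rightarrow 0
$$
is exact. If its first map were zero, $H^2(W,E)$ would have order $\ell^2$.
\end{proof}

Say that a pairing $b:M\otimes^LN\rightarrow\Lx$ is \textit{perfect modulo $\ell$} if $M\otimes^L\Z/\ell$ has finite cohomology and the induced map $R\Hom(\Z/\ell,N)\rightarrow(M\otimes^L\Z/\ell)^D$ is an isomorphism.

\begin{corollary}\label{divisible}
Suppose that $b$ is perfect modulo every prime. Then:
\begin{itemize}
\item[(i)] The cone of $\psi_b$ has uniquely divisible cohomology. In particular, $\ker\psi_b^i$ is divisible and $\coker\psi_b^i$ is torsion-free.
\item[(ii)] If $\psi_b^i$ is injective, or surjective, over some finite extension of $K$, then it is so over $K$.
\end{itemize}
\end{corollary}

\begin{proof}
The functors $-\otimes^L\Z/\ell$ and $R\Hom(\Z/\ell,-)$ are the cone and the fiber of multiplication by $\ell$, so they commute with $R\Gamma_W$. Applying $R\Hom(\Z/\ell,-)$ to $\psi_b$ therefore gives $\psi(M\otimes^L\Z/\ell)$, which is an isomorphism by Proposition \ref{finite}. So $\ell$ acts invertibly on the cone $C$ of $\psi_b$. Since $\ker\psi_b^i$ is a quotient of $H^{i-1}(C)$ and $\coker\psi_b^i$ is a subgroup of $H^i(C)$, this proves (i).

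In (ii), the kernel or cokernel in question has finite exponent by Lemma \ref{transfer}. Being divisible or torsion-free, it is zero.
\end{proof}

\subsection{Duality for Finitely Generated Modules}

\begin{theorem}\label{main}
The map $\psi(M)$ is an isomorphism for every bounded complex $M$ of $W$-modules whose cohomology is finitely generated over $\Z$.
\end{theorem}

\begin{proof}
By d\'evissage and Proposition \ref{finite}, we may take $M$ to be a lattice. The evaluation pairing is perfect modulo every prime, by adjunction. An open subgroup of $I$ acts trivially on $M$, so by Corollary \ref{divisible}(ii) we may enlarge $K$ and assume that all of $I$ does. Consider the maps
\begin{multline*}
R\Gamma_\w(M^\vee)\xrightarrow{\ \alpha\ }R\Gamma_W(M^D)\xrightarrow{\psi(M)}R\Hom(R\Gamma_W(M),\Z[-1])\\
\xrightarrow{\ \beta\ }R\Hom(R\Gamma_\w(M),\Z[-1]).
\end{multline*}
Here $\alpha$ is inflation followed by the map induced by $\Z\rightarrow\Lx$, $1\mapsto\pi$, and $\beta$ is dual to inflation. Inflation respects cup-products, and the composite $H^1(\w,\Z)\rightarrow H^1(W,\Lx)\xrightarrow{t}\Z$ is the identity. Hence $\beta\circ\psi(M)\circ\alpha$ is the isomorphism of Lemma \ref{circle}(i).

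Since $R\Gamma_I(M^D)=M^\vee\otimes L^\times$, the cone of $\alpha$ is $R\Gamma_\w(M^\vee\otimes U_L)$, which is complete by Lemma \ref{circle}(ii). Since $H^i(I,M)$ is torsion for $i\geq1$, the cone of inflation $R\Gamma_\w(M)\rightarrow R\Gamma_W(M)$ has torsion cohomology, so the cone of $\beta$ is complete by Lemma \ref{complete}(ii).

Thus $R\Hom(\Q,-)$ turns $\alpha$ and $\beta$, and hence $\psi(M)$, into isomorphisms. In other words, the cone of $\psi(M)$ is complete. Its cohomology groups are also divisible by Corollary \ref{divisible}(i), so they vanish by Lemma \ref{complete}(iii).
\end{proof}

\begin{corollary}\label{h3}
If the $W$-module $M$ is finitely generated over $\Z$, then $H^i(W,M)=0$ for $i\geq 3$.
\end{corollary}

\begin{proof}
This group is torsion. By the theorem and (\ref{uct}), its dual $H^i(W,M)^*$ embeds in $H^{2-i}(W,M^D)=0$.
\end{proof}

\section{Curves over $K$}

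The duality map of a curve is assembled from $\psi(\Z)$, its transpose, and a map attached to the Jacobian. We treat the last two in turn.

\subsection{The Transposed Map}

\begin{lemma}\label{transpose}
Let $B\otimes^LC\rightarrow\Z$ be a pairing in $\mathcal{D}(\Z)$, with adjoints $f:C\rightarrow R\Hom(B,\Z)$ and $g:B\rightarrow R\Hom(C,\Z)$. If $T=H^i(B)$ is torsion and $f^{1-i}$ is bijective, then $g^i$ is injective.
\end{lemma}

\begin{proof}
By (\ref{uct}), $f^{1-i}$ identifies $T^*$ with a subgroup of $H^{1-i}(C)$. Choose maps $T[-i]\rightarrow B$ and $T^*[i-1]\rightarrow C$ inducing the inclusions on cohomology. The restricted pairing $T\otimes^LT^*\rightarrow\Z[1]$ is adjoint to the identity of $T^*$. Up to sign, it is therefore evaluation followed by the boundary map $\QZ\rightarrow\Z[1]$.

Suppose that $x\in T$ has order $n$ and $g^i(x)=0$. Then evaluation at $x$ has trivial class in $\Ext(T^*,\Z)$, so it lifts to a map $T^*\rightarrow\Q$, necessarily with values in $\frac1n\Z$. This lift is zero by Lemma \ref{complete}(ii) and (iii). Hence $x=0$.
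\end{proof}

\begin{proposition}\label{eta}
Let $\eta:R\Gamma_W(\Z)\rightarrow R\Hom(R\Gamma_W(\Lx),\Z[-1])$ be the transpose of $\psi(\Z)$. Both complexes have cohomology only in degrees $0$, $1$ and $2$. The map $\eta^0$ is bijective, and $\eta^1$ and $\eta^2$ are injective.
\end{proposition}

\begin{proof}
The first claim follows from Corollary \ref{h3} and (\ref{uct}). The map $\eta^0$ sends $1$ to the generator $t$ of $\Hom(H^1(W,\Lx),\Z)$. The map $\eta^1$ sends a generator of $H^1(W,\Z)=\Z$ to $\pm v\in\Hom(K^\times,\Z)$. Finally, $H^2(W,\Z)$ is torsion, so $\eta^2$ is injective by Theorem \ref{main} and Lemma \ref{transpose}.
\end{proof}

\subsection{Duality for Abelian Varieties}

Let $A/K$ be an abelian variety of dimension $g$, with dual $A^t$. We also write $A$ for the $W$-module $A(\bar{L})$. The Poincar\'e biextension defines a pairing $b:A[-1]\otimes^LA^t\rightarrow\Lx$. Modulo a prime $\ell$ it becomes, up to sign, the Weil pairing ${}_\ell A\times{}_\ell A^t\rightarrow\mu_\ell$, which is perfect; see \cite[VII.3.6.5 and VIII, \S 2]{Gro72}. So Corollary \ref{divisible} applies to
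$$
\tau(A)=\psi_b:R\Gamma_W(A^t)\rightarrow R\Hom(R\Gamma_W(A),\Z).
$$

\begin{lemma}\label{log}
The group $A(K)$ has a subgroup of finite index isomorphic to $\cO_K^g$, and is therefore complete. The groups $H^i(W,A)$ are torsion for $i\geq 1$.
\end{lemma}

\begin{proof}
Let $\mathcal{A}/\cO_K$ be the N\'eron model, so that $A(K)=\mathcal{A}(\cO_K)$ and $A(L)=\mathcal{A}(\cO_L)$ \cite[\S 7.2]{BLR90}. For large $n$, the formal logarithm identifies the kernels of reduction modulo $\pi^n$ on these groups with $\cO_K^g$ and $\cO_L^g$, compatibly with $\sigma$. As $\mathcal{A}(\cO_K/\pi^n)$ is finite, the first claim follows.

The group $\mathcal{A}(\cO_L/\pi^n)$ is torsion, because $\cO_L/\pi^n$ is a union of finite rings. The map $\sigma-1$ is surjective on $\bar{k}$, and hence on $\cO_L$ by successive approximation. So $H^1(\w,A(L))$ is torsion. The groups $H^j(I,A)$ are torsion for $j\geq1$, and the second claim follows.
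\end{proof}

\begin{theorem}\label{abvar}
The source and target of $\tau(A)$ have cohomology only in degrees $0$ and $1$. The map $\tau(A)^0$ is bijective, and $\tau(A)^1$ is injective.
\end{theorem}

\begin{proof}
By (\ref{uct}) and Lemmas \ref{log} and \ref{complete}, the target has no cohomology above degree $1$, and its cohomology in degree $i\leq0$ is the complete group $H^{1-i}(W,A)^*$. Let $C$ be the cone of $\tau(A)$. For $i<0$ there is an exact sequence
$$
0\rightarrow H^{1-i}(W,A)^*\rightarrow H^i(C)\rightarrow H^{i+1}(W,A^t).
$$
The outer groups are complete and the middle one is divisible, so $H^i(C)=0$. Hence $\tau(A)^0$ is injective and $H^j(W,A)=0$ for $j\geq 2$. The same holds for $A^t$, which proves the first claim.

The cokernel $Y$ of $\tau(A)^0:A^t(K)\rightarrow H^1(W,A)^*$ is complete. To see that it vanishes, it suffices to show that $Y/\ell=0$ for each prime $\ell$. Since $Y$ is torsion-free by Corollary \ref{divisible}(i), the sequence
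\begin{equation}\label{count}
0\rightarrow A^t(K)/\ell\rightarrow({}_\ell H^1(W,A))^*\rightarrow Y/\ell\rightarrow 0
\end{equation}
is exact.

Assume first that $W$ acts trivially on $\mu_\ell$, ${}_\ell A$ and ${}_\ell A^t$. Put $h=\#(K^\times/\ell)=\ell^2\cdot\#(\cO_K/\ell)$. By Lemma \ref{log}, both $A(K)/\ell$ and $A^t(K)/\ell$ have order $\ell^{2g}\cdot\#(\cO_K/\ell)^g=h^g$. By (\ref{kummer}), $H^1(W,{}_\ell A)$ has order $h^{2g}$. The Kummer sequence of $A$ now shows that ${}_\ell H^1(W,A)$ has order $h^g$, and (\ref{count}) gives $Y/\ell=0$.

In general, the assumption holds over an extension of some degree $d=\ell^ad'$, with $d'$ prime to $\ell$. By Lemma \ref{transfer}, multiplication by $d$ on $Y$ factors through an $\ell$-divisible group, so $dY\subseteq\ell^{a+1}Y$. As $Y$ is torsion-free, $d'Y\subseteq\ell Y$, and again $Y/\ell=0$.

Thus $\tau(A)^0$ is bijective, and likewise $\tau(A^t)^0$. The maps $\tau(A)$ and $\tau(A^t)$ are transposes of each other up to sign, so $\tau(A)^1$ is injective by Lemmas \ref{log} and \ref{transpose}.
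\end{proof}

\subsection{Duality for Curves}

Let $X/K$ be a smooth, projective, geometrically connected curve with Jacobian $J$, and let $\bar{X}=X\times_K\bar{L}$. The Weil-\'etale cohomology of $\G_m$ is
$$
R\Gamma_X(\G_m)=R\Gamma_\w R\Gamma(X_L,\G_m)=R\Gamma_W(P),\qquad P=R\Gamma(\bar{X},\G_m),
$$
where the second equality is Hochschild-Serre. The smooth topology, used in \cite{Kar11}, gives the same complex. By Tsen's theorem, the only cohomology groups of $P$ are $H^0=\Lx$ and $H^1=\Pic(\bar{X})$. So $P$ is a successive extension of
$$
P_1=\Lx,\qquad P_2=J[-1],\qquad P_3=\Z[-1].
$$

Deligne's pairing of line bundles \cite[\S 1.3]{Del73} defines a symmetric pairing $P\otimes^LP\rightarrow\Lx[-1]$. We use two of its standard geometric properties, each up to sign (see also \cite[\S 2]{MB85}):
\begin{itemize}
\item[(a)] It sends $(u,\mathcal{L})\in\Lx\times\Pic(\bar{X})$ to $u^{\deg\mathcal{L}}$.
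\item[(b)] On line bundles of degree zero it is the Poincar\'e biextension, under the canonical isomorphism $J\simeq J^t$.
\end{itemize}
Cup-product and $t$ now give a symmetric pairing $R\Gamma_X(\G_m)\otimes^LR\Gamma_X(\G_m)\rightarrow\Z[-2]$. Its adjoint $\lambda(X)$ is the map $\psi_b$ attached to $b:P[1]\otimes^LP\rightarrow\Lx$.

\begin{theorem}\label{curve}
The map $\lambda(X)^i$ is bijective for $i=0,1$ and injective for $i=2,3$. Neither the source nor the target of $\lambda(X)$ has cohomology in any other degree.
\end{theorem}

\begin{proof}
The source and target of $\lambda(X)$ are successive extensions of the sources and targets of
\begin{equation}\label{diagonal}
\psi(\Z),\qquad \tau(J)[-1],\qquad \eta[-1].
\end{equation}
By Theorem \ref{main}, Theorem \ref{abvar} and Proposition \ref{eta}, each of these three maps has all the properties claimed for $\lambda(X)$. This proves the vanishing statement.

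Suppose that $X$ has a rational point $x$. Pullback to $x$ and the line bundle $\cO(x)$ split $P$ as $P_1\oplus P_2\oplus P_3$. The pairing vanishes on $P_1\otimes^LP_1$ for degree reasons, and between $P_1$ and $P_2$ by (a). Hence $\lambda(X)$ is given by a triangular matrix. By (a) and (b), its diagonal entries are the maps (\ref{diagonal}) up to sign. A triangular matrix of homomorphisms is injective, or bijective, if its diagonal entries are. This proves the theorem when $X(K)\neq\emptyset$.

In general, $X$ acquires a point over a finite extension of $K$. There, the triangular form shows that $b$ is perfect modulo every prime $\ell$: the diagonal entries become the Weil pairing on ${}_\ell J$ and the two evaluation pairings between $\Z/\ell$ and $\mu_\ell$. This property depends only on the underlying complexes of abelian groups, so it holds over $K$. Corollary \ref{divisible}(ii) finishes the proof.
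\end{proof}

\end{document}
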